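# A short proof of Shen's theorem on freely rationally connected varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen proved that a freely rationally connected variety in characteristic $p$ admits a finite purely inseparable morphism to a separably rationally connected variety. His proof builds a tower of quotients by foliations and uses formal neighbourhoods to show that the tower reaches such a variety. We construct the target in one step, using linear algebra over fields of $q$-th powers and the smoothing of one chain of three rational curves. The proof also gives a formula for the target and a degree bound.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p>0$. Varieties are integral, and points are closed unless stated otherwise. Let $X$ be a quasi-projective variety of dimension $n$, with smooth locus $X^\circ$ and function field $K$.

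A nonconstant map $a:\mathbb P^1\to X^\circ$ is *free* if $a^*T_X$ is globally generated, and *very free* if $a^*T_X$ is ample. We use the definitions of [Sh]:

- $X$ is *separably rationally connected* (SRC) if it has a very free curve. This curve must lie in the smooth locus.
- $X$ is *freely rationally connected* (FRC) if there is a family of free curves $\mathbb P^1\times T\to X$, with $T$ a variety, such that $\mathbb P^1\times\mathbb P^1\times T\to X\times X$ is dominant.

Kollár's examples [Ko, V.5.19] show that FRC does not imply SRC. We give a new proof of the following result.

**Theorem** (Shen [Sh, Theorem 5.1]). *If $X$ is FRC, there are an SRC variety $Y$ and a finite purely inseparable morphism $\pi:X\to Y$. If $X$ is normal, or regular in codimension one, then so is $Y$.*

### Previous work

The only earlier proof I know is Shen's. It has three parts.

1. The positive parts of $T_X$ along maximally free curves descend to a subsheaf of $T_X$, which is closed under brackets and $p$-th powers.
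2. The theory of quotients by foliations [Ek] transfers free curves to the quotient. Iterating gives a tower of varieties.
3. If the tower never reaches an SRC variety, a cohomological induction along the tower shows that the formal functions along an embedded maximally free curve form a power series ring. This contradicts FRC. To obtain embedded curves, one passes to a power of the variety.

Kanemitsu and Watanabe [KW] use this construction and quote Shen's theorem. Tian [Ti] and Starr–Tian [ST] use the subsheaf of part 1 to give criteria for $X$ itself to be SRC.

### What is new

The proof below uses no foliations, no iteration, no formal schemes and no reduction to embedded curves. It uses no result of [Sh]. Its inputs are the textbook facts listed in §2.

The idea is as follows. Fix a large power $q$ of $p$. Hold one point of a free curve fixed, and move the curve within its $q$-th Frobenius neighbourhood in the parameter space. A second point of the curve then sweeps out a finite subscheme of $X$. When this subscheme has the largest possible length, it depends only on its support and not on the curve (Lemma 2). We obtain $Y$ by collapsing these subschemes.

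The argument also proves a more precise statement. Let $H$ be the scheme of maps $a:\mathbb P^1\to X^\circ$ with $a^*T_X$ globally generated, constant maps included. Define the start and end maps
$$s,e:H\to X^\circ,\qquad s(a)=a(\infty),\quad e(a)=a(0).$$
For a ring $R$, write $R^q$ for its subring of $q$-th powers.

**Complement.** *Suppose $X$ is FRC. Then some component $V_0$ of a fibre of $s$ dominates $X$ via $e$. Choose a transcendence basis $t=(t_1,\dots,t_d)$ of $k(V_0)/K$, and put $\delta=[k(V_0):K(t)]$. For every power $q>\delta$ of $p$, there is a component $W$ of $H$ such that the Theorem holds with*
$$\mathcal O_Y=\mathcal O_X\cap E,\qquad E=\{f\in K:\ e^*f\in s^*K\cdot k(W)^q\}.$$
*Moreover $[E:K^q]\le\delta$. Consequently there is a finite purely inseparable morphism $X'\to X$ of degree at most $\delta$ with $X'$ SRC.*

We do not recover Shen's intermediate results on the foliation, its tower, or formal functions.

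### Sources of ideas

Smoothing chains of free curves goes back to Kollár, Miyaoka and Mori [KMM]. Gluing two maximal curves to show that an invariant depends only on the point is Shen's idea [Sh, Proposition 2.2]. He applies it to tangent subspaces, while we apply it to finite subschemes, using a different chain. The estimate in Step 1 is a bound for Weil's order of inseparability [We]. The linear disjointness in Steps 3 and 5 is of the kind that appears in Sweedler's modular extensions [Sw].

## 2. Preliminaries

Let $q$ be a power of $p$. For an ideal $\mathfrak m$, let $\mathfrak m^{[q]}$ be the ideal generated by the $q$-th powers of its elements. For a variety $Z$, let $Z^{(q)}$ be the variety with the same topological space and structure sheaf $\mathcal O_Z^q$. It is the base change of $Z$ by an automorphism of $k$.

We use three standard facts.

**(A) Fields** [Ma, §26]. We have $[k(Z):k(Z)^q]=q^{\dim Z}$. A field extension $N/E$ is separable if and only if $E^{1/p}\otimes_E N$ is reduced (Mac Lane's criterion). A dominant morphism of varieties with separable function field extension is smooth on a dense open subset of its source.

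**(B) Frobenius** [Il, §3]. If $P\to R$ is a smooth map of $k$-algebras, then $R$ is locally free of finite rank over the subring $P[R^q]$. If $z_1,\dots,z_d$ are relative étale coordinates, the monomials $z^\alpha$ with $0\le\alpha_j<q$ form a basis.

**(C) Deformations** [Ko, I.2, II.1.7, II.3.5]. The scheme $H$ is a disjoint union of smooth varieties. The maps $s$, $e$ and $\mathbb P^1\times H\to X^\circ$ are smooth.

Let $\mathcal C\to T$ be a flat projective family of nodal curves, $\sigma$ a section avoiding the nodes, and $x\in X^\circ$. Consider the scheme of maps $h:\mathcal C_t\to X^\circ$ with $h(\sigma(t))=x$. The locus where the obstruction space $H^1(\mathcal C_t,h^*T_X(-\sigma(t)))$ vanishes is open, and is smooth over $T$.

### A rank function

Let $s:W\to S$ be any smooth morphism of varieties, and $e:W\to X$ any morphism. For $w\in W$, let $(\mathcal O,\mathfrak m)$ be the local ring at $w$ of the fibre of $s$ through $w$. Put
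$$A_w=\mathcal O/\mathfrak m^{[q]},\qquad I_w=\ker\big(e^*:\mathcal O_{X,e(w)}\to A_w\big),\qquad r(w)=\dim_k\mathcal O_{X,e(w)}/I_w .$$
These data do not change if we replace $W$ by the component of the fibre through $w$, and $S$ by a point. Finally, put
$$F=s^*k(S)\cdot k(W)^q\subset k(W).$$
Thus $F=k(W)^q$ when $S$ is a point.

**Lemma 1.**

(a) *Let $f_1,\dots,f_l$ be regular functions on an open set $X_1\subset X$ meeting $e(W)$. The following are equivalent:*

- *the $e^*f_i$ are linearly independent over $F$;*
- *the $f_i$ are $k$-linearly independent modulo $I_w$ for some $w\in e^{-1}(X_1)$;*
- *the $f_i$ are $k$-linearly independent modulo $I_w$ for general $w$.*

(b) *Let $Z$ be the closure of $e(W)$. The function $r$ attains its maximum at general $w$, and*
$$\max r=[F\cdot e^*k(Z):F]\le q^{\dim Z}.$$

(c) *Let $c\in F$. For general $w$, the function $c$ is regular at $w$ and restricts to a $q$-th power on the fibre of $s$ near $w$. In particular, its image in $A_w$ is the constant $c(w)$.*

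*Proof.* Near any given point we may assume that $W=\operatorname{Spec}R$ and $S=\operatorname{Spec}P$, and by (B) that $R$ is free over $B=P[R^q]$. The fraction field of $B$ is $F$. The kernel of evaluation $B\to k(w)=k$ is generated by $\mathfrak m_{s(w)}$ and the $q$-th powers of elements of $\mathfrak m_w$, because these elements generate $B$ as a $k$-algebra. Hence
$$R\otimes_BF=k(W),\qquad R\otimes_Bk(w)=A_w .$$

Write the $e^*f_i$ in a $B$-basis of $R$. This gives a matrix with entries in $B$. Each condition in (a) is equivalent to its having a nonzero $l\times l$ minor.

For affine $X_1$, the pullbacks of its regular functions span $F\cdot e^*k(Z)$ over $F$. Indeed, their span is a domain of finite dimension over $F$, hence a field. So (b) follows from (a). The inequality holds by (A), since $e^*k(Z)^q\subset F$.

Since $k$ is perfect, every element of $B$ restricts to a $q$-th power on each fibre of $s$. Writing $c$ as a quotient of two elements of $B$ gives (c). ∎

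## 3. Proof of the Theorem and the Complement

Assume that $X$ is FRC. For a given $q$, apply the definitions above to $s,e:H\to X^\circ$, one component at a time. Put
$$m=\max_{a\in H}r(a).$$
The maximum exists because $r\le q^n$ by Lemma 1(b).

### Step 1. Choosing $q$

Reparametrize the family in the definition of FRC by $\mathrm{PGL}_2$. This shows that some component of $H$ dominates $X\times X$ via $(s,e)$. Hence some component $V_0$ of a fibre of $s$ dominates $X$ via $e$.

Put $L_0=k(V_0)\supset K$. Choose a transcendence basis $t$ of $L_0/K$, and let $\delta=[L_0:K(t)]$. Lemma 1(b), applied to $V_0$, gives $m\ge[KL_0^q:L_0^q]$. Since $[L_0^q:K^q(t^q)]=\delta$, we get
$$m\delta\ \ge\ [KL_0^q:K^q(t^q)]\ \ge\ [K(t^q):K^q(t^q)]=q^n .$$
The number $\delta$ does not depend on $q$. From now on fix $q>\delta$. Then
$$m\ \ge\ q^n/\delta\ >\ q^{n-1}.\tag{1}$$
This is the only use of the FRC hypothesis.

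### Step 2. The chain of three curves

**Lemma 2.** *If $a,b\in H$ satisfy $e(a)=e(b)$ and $r(a)=r(b)=m$, then $I_a=I_b$.*

*Proof.* We smooth the chain that runs along $a$, backwards along $b$, and forwards along $b$ again.

Take $\mathbb P^1\times\mathbb A^1\to\mathbb A^1$ with its constant sections $\sigma_\infty$ and $\sigma_0$. Twice in succession, blow up the point where $\sigma_0$ meets the fibre over $0$, and replace the sections by their strict transforms. We obtain a family $\mathcal C\to\mathbb A^1$ that is unchanged over $\mathbb G_m$. Its central fibre is a reduced chain $C=C_1\cup C_2\cup C_3$ of three copies of $\mathbb P^1$. Choose coordinates on them so that
$$\sigma_\infty(0)=\infty_1,\qquad 0_1=0_2,\qquad \infty_2=\infty_3,\qquad \sigma_0(0)=0_3 .$$
A map from $C$, or a family of such maps, is then a triple $(h_1,h_2,h_3)$ with $h_1(0)=h_2(0)$ and $h_2(\infty)=h_3(\infty)$.

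Let $\mu=(a,b,b)$ and $x=s(a)$. Filtering by the ideals of $C_1$ and $C_1\cup C_2$ shows that $\mu^*T_X(-\infty_1)$ is a successive extension of $a^*T_X(-1)$, $b^*T_X(-1)$ and $b^*T_X(-1)$. So its $H^1$ vanishes.

Consider the scheme of maps $\mathcal C_t\to X^\circ$ sending $\sigma_\infty(t)$ to $x$. Let $M$ be the component through $\mu$ of the open locus described in (C). It is a variety, smooth over $\mathbb A^1$. Evaluation along $\sigma_0$ gives a map $M\to X$. Use this map, with $S$ a point, to define $I$ and $r$ on $M$.

Over $\mathbb G_m$, the variety $M$ is open in $s^{-1}(x)\times\mathbb G_m$, and its map to $X$ is $(h,t)\mapsto e(h)$. Thus $I_h\subset I_{(h,t)}$, and $r(h,t)\le m$. These points are dense in $M$, so Lemma 1(b) gives
$$r(\mu)\le m.\tag{2}$$

Now we deform $\mu$ in two ways.

- Let $b'$ be the tautological deformation of $b$ over $A_b$. Its starting point is fixed. So $(a,b,b')$ is an $A_b$-point of $M$, centred at $\mu$, with endpoint $e(b')$.
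- Let $a'$ be the tautological deformation of $a$ over $A_a$. Since $e:H\to X^\circ$ is smooth, $b$ has a deformation $b''$ over $A_a$ with $e(b'')=e(a')$. The starting point of $b''$ may move. Then $(a',b'',b'')$ is an $A_a$-point of $M$, centred at $\mu$, with endpoint $e(a')$.

Any local homomorphism from $\mathcal O_{M,\mu}$ to $A_a$ or $A_b$ kills $\mathfrak m_\mu^{[q]}$, and so factors through $A_\mu$. Hence both maps $\mathcal O_{X,e(a)}\to A_a$ and $\mathcal O_{X,e(a)}\to A_b$ factor through $\mathcal O_{X,e(a)}\to A_\mu$. This gives
$$I_\mu\subset I_a\cap I_b .$$
The ideals $I_a$ and $I_b$ have colength $m$. By (2), $I_a=I_\mu=I_b$. ∎

### Step 3. The field $E$

Choose a component $W$ of $H$ on which $r$ attains the value $m$. View $K$ as a subfield of $k(W)$ via the smooth map $e$, and put
$$F=s^*K\cdot k(W)^q,\qquad E=K\cap F\supset K^q .$$
By Lemma 1(b), $[KF:F]=m$. Choose a basis $f_1,\dots,f_m\in K$ of $KF$ over $F$.

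*We claim that $f_1,\dots,f_m$ is also a basis of $K$ over $E$.*

Independence is clear. Given $f\in K$, write $f=\sum c_if_i$ with $c_i\in F$. By Lemma 1(a) and (c), there is a dense open set $U\subset W$, on which the $c_i$ are regular, such that for every $a\in U$:

- $f$ and the $f_i$ are regular at $e(a)$;
- the $f_i$ are independent modulo $I_a$, so that $r(a)=m$;
- $f\equiv\sum c_i(a)f_i \pmod{I_a}$.

The ideal $I_a$ therefore determines the numbers $c_i(a)$. By Lemma 2, $c_i(a)=c_i(b)$ whenever $a,b\in U$ and $e(a)=e(b)$. The scheme $U\times_XU$, formed using $e$, is smooth and hence reduced. So $c_i\otimes1=1\otimes c_i$ in $k(W)\otimes_Kk(W)$, which means that $c_i\in K$. Thus $c_i\in E$, proving the claim.

The claim and (1) give
$$[E:K^q]=q^n/m\le\delta<q.\tag{3}$$
Every $g\in E$ is therefore purely inseparable over $K^q$ of degree at most $q/p$. So $g^{q/p}\in K^q$, that is, $g\in K^p$. We conclude that
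$$E^{1/p}\subset K.\tag{4}$$

### Step 4. The variety $Y$

Let $Y$ be the topological space of $X$ with the sheaf $\mathcal O_Y=\mathcal O_X\cap E$. For an affine open set $\operatorname{Spec}R\subset X$, we have $R^q\subset R\cap E\subset R$, and $R$ is finite over $R^q$. Denominators can always be taken to be $q$-th powers. Hence forming $R\cap E$ commutes with localization, and its fraction field is $E$. So $Y$ is a variety with function field $E$, finite over $X^{(q)}$. The natural map $\pi:X\to Y$ is finite and purely inseparable.

At any scheme point $\xi$ we have $\mathcal O_{Y,\xi}=\mathcal O_{X,\xi}\cap E$. This ring is integrally closed if $\mathcal O_{X,\xi}$ is. In codimension one, normality and regularity agree. So $Y$ is normal, or regular in codimension one, whenever $X$ is.

For the same reason, $\Sigma=X^\circ\cap\pi^{-1}(\operatorname{Sing}Y)$ has codimension at least two in $X^\circ$. Its preimage under the smooth map $\mathbb P^1\times W\to X^\circ$ has dimension less than $\dim W$. Hence a general curve in $W$ avoids $\Sigma$.

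### Step 5. A very free curve on $Y$

Choose a general $a\in W$. By Step 4 and Lemma 1(a) and (c), we may assume that:

1. $a(\mathbb P^1)$ avoids $\Sigma$;
2. the $f_i$ are regular at $e(a)$ and independent modulo $I_a$;
3. the members of a fixed finite set of generators of the field $E$ over $k$ are regular at $e(a)$, and pull back to $q$-th powers on the fibre of $s$ near $a$.

Let $V$ be the component through $a$ of that fibre, and put $L=k(V)$. We have $r(a)=m>q^{n-1}$, so Lemma 1(b), applied to $V$, shows that $e:V\to X$ is dominant. View $K$ as a subfield of $L$.

Condition 3 gives $E\subset L^q$. By condition 2 and Lemma 1(a), the basis $f_1,\dots,f_m$ of $K/E$ remains independent over $L^q$. So $K\otimes_EL^q\to L$ is injective. By (4), $E^{1/p}\otimes_EL^q$ is a subring of this domain. Mac Lane's criterion now shows that
$$L^q/E\ \text{ is separable.}\tag{5}$$

Let $u:\mathbb P^1\times V\to X$ be the universal map. Translations of $\mathbb P^1$ fix $\infty$ and form a connected group, so they act on $V$ by reparametrization. On $\mathbb A^1\times V$ we can therefore write $u=e\circ\tau$, where
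$$\tau:\mathbb A^1\times V\to V,\qquad \tau(t,v)=\big(z\mapsto v(z+t)\big),$$
is surjective. Hence
$$u^*E\subset\tau^*(L^q)\subset k(\mathbb P^1\times V)^q.$$
On a normal variety, a rational function with regular $q$-th power is regular. So $u$ pulls sections of $\mathcal O_Y$ back to $q$-th powers of regular functions. In other words, $\pi\circ u$ factors through a morphism
$$\bar u:\ (\mathbb P^1\times V)^{(q)}\cong\mathbb P^1\times V^{(q)}\longrightarrow Y .$$

The map $\bar u$ contracts $\{\infty\}\times V^{(q)}$ to a point. By condition 1, the curve indexed by $a$ lies in the smooth locus of $Y$, and hence so does the general curve of this family. The restriction of $\bar u$ to $\{0\}\times V^{(q)}$ induces the extension $L^q/E$. By (5), its differential is surjective at a general point $v$.

Put $\phi=\bar u(\cdot,v)$. Since the point at $\infty$ is fixed, this differential factors as
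$$T_vV^{(q)}\longrightarrow H^0\big(\mathbb P^1,\phi^*T_Y(-\infty)\big)\longrightarrow T_{\phi(0)}Y .$$
So the second map is surjective. Writing $\phi^*T_Y=\bigoplus\mathcal O(d_j)$, we see that every $d_j\ge1$. Thus $\phi$ is a very free curve in the smooth locus of $Y$. This proves the Theorem.

For the Complement, the formula for $Y$ is its construction, and the bound is (3). Define $X'$ by $\mathcal O_{X'}=\mathcal O_Y^{1/q}\supset\mathcal O_X$. Then $X'\to X$ is finite and purely inseparable of degree $[E:K^q]\le\delta$. Since $X'^{(q)}=Y$, the varieties $X'$ and $Y$ differ by base change along an automorphism of $k$. Hence $X'$ is SRC. ∎
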